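\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\powser}[1]{[\![{#1}]\!]}
\newcommand{\gauss}[2]{\binom{#1}{#2}_{\!p}}

\title{Adams Operations and the Indecomposability of the Cokernel of $J$}
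\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space $\Cok J$ is atomic at every prime. In particular it has no nontrivial retracts, and the splitting $Q_0S^0\simeq J\times\Cok J$ cannot be continued to higher chromatic heights. More precisely, each operation on stable cohomotopy acts on the cokernel of $J$ as a single scalar plus a nilpotent endomorphism, and the scalar can be computed in the Burnside ring of $\Z/p\times\Z/p$. We also determine which sequences occur as the degrees of a self-map of $Q_0S^0$ on $v_n$-periodic homotopy. The degree at height $1$ is arbitrary, while the degrees at heights $n\geq2$ are the values at $p^{n-1}$ of one $p$-adic power series. For the Adams operations these degrees are Gaussian binomial coefficients, up to a sign and a power of $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

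The solution of the Adams conjecture splits the space $Q_0S^0$, whose homotopy groups are the positive stable stems. After localizing at a prime $p$, there is an equivalence due to Sullivan (see \cite[Chapter V]{May}):
\[
Q_0S^0\simeq J\times \Cok J.
\]
The first factor is built from $K$-theory and accounts for the $v_1$-periodic homotopy. The second factor contains everything else, including the $v_n$-periodic families for every $n\geq2$. From the chromatic point of view this looks like the first step in an infinite decomposition, and one may ask whether a second step can be taken. Does $\Cok J$ have a factor that separates height $2$ from the larger heights? Does it have any nontrivial factor at all?

Factors are cut out by self-maps, so these questions are part of the problem of understanding how operations on stable cohomotopy act on the stable stems. The basic operations are the symmetric powers $\beta^m$ of finite sets and the Adams operations $\psi^m$, which are defined by
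\begin{equation}\label{eq:exp}
\sum_{m\geq0}\beta^mt^m=\exp\Big(\sum_{m\geq1}\frac{\psi^m}{m}t^m\Big).
\end{equation}
Guillot \cite{Guillot} computed the effect of the Adams operations on the image of $J$. To our knowledge, both their effect on the cokernel of $J$ and the decomposability of $\Cok J$ have remained open. In this paper we determine the effect of every operation on the cokernel of $J$ up to a nilpotent endomorphism, and we deduce that $\Cok J$ is indecomposable.

\bigskip

Fix a prime $p$ and write $Q$ for the $p$-localization of $Q_0S^0$. By the Segal conjecture, a self-map $f$ of $Q$ acts on the completed augmentation ideal of the Burnside ring of every finite $p$-group. For $V=(\Z/p)^n$, the elements of this ideal that restrict to zero on all proper subgroups are the $p$-adic multiples of a single element $\Theta_V$. Thus there is a function $g_n\colon\Z_p\to\Z_p$ such that
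\[
f(s\Theta_V)=g_n(s)\Theta_V.
\]
This function turns out to be differentiable at $0$. We call $d_n(f)=g_n'(0)\in\Z_p$ the $n$th degree of $f$. The second degree controls the whole of the cokernel of $J$:

\begin{theorem} (Theorem \ref{thm:eigenvalue} and Corollary \ref{cor:atomic}) \label{thm:intro1}
Let $p$ be any prime and let $f$ be a self-map of $Q$. For every $k\geq1$, the map $f_*$ preserves $\pi_k\Cok J$, and $f_*-d_2(f)$ is nilpotent on this group. Consequently, a self-map of $\Cok J$ is either an equivalence or nilpotent on every homotopy group, and a retract of $\Cok J$ is either contractible or equivalent to $\Cok J$.
\end{theorem}

At odd primes we obtain a complete list of the retracts of $Q$. They are the point, $J$, $\Cok J$, and $Q$ (Corollary \ref{cor:odd}).

The other degrees also have a topological meaning. The Bousfield--Kuhn functor turns $f$ into an element $\Phi_n(f)\in\pi_0L_{T(n)}\Sph$, and $f$ acts on $v_n$-periodic homotopy by multiplication by this element. We show in Theorem \ref{thm:periodic} that its image in the coefficient ring of Morava $E$-theory is $d_n(f)$. The reason that height $1$ splits off, while the larger heights do not, is visible in the following classification:

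\begin{theorem} (Theorem \ref{thm:degrees}) \label{thm:intro2}
A sequence $(d_n)_{n\geq1}$ of $p$-adic integers is the sequence of degrees of a self-map of $Q$ if and only if there is a power series $h\in\Z_p\powser{T}$ such that
\[
d_n=h(p^{n-1})\qquad\text{for all }n\geq2.
\]
\end{theorem}

In particular, the degrees $d_2,d_3,\ldots$ are all congruent modulo $p$. For the operations in \eqref{eq:exp} everything is explicit. We write $\gauss{n}{j}$ for the Gaussian binomial coefficient.

\begin{theorem} (Example \ref{ex:adams} and Corollary \ref{cor:adams}) \label{thm:intro3}
If $p^r$ is the largest power of $p$ dividing $m$, then
\[
d_n(\psi^m)=(-1)^rp^{r(r+1)/2}\gauss{n-1}{r}.
\]
The operation $\beta^p$ is an automorphism of $\pi_k\Cok J$ for every $k$, and $\psi^p$ is $p$ times this automorphism. When $p$ is odd, $\Cok J$ is the mapping telescope of $\beta^p\colon Q\to Q$.
\end{theorem}

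Several earlier results are close to ours. Atomicity of iterated loop spaces of spheres, and of spaces of the form $QZ$, was studied by homological methods in \cite{CM,CPS,CCPS}. The use of the profinite monoid of self-maps is due to Adams and Kuhn \cite{AK}. Operations on stable cohomotopy arising from functors of finite sets go back to Segal \cite{Segal} and were developed by Guillot \cite{Guillot}. The closest antecedent of our method is Rezk's calculation of the logarithmic operation in Morava $E$-theory \cite{Rezk}. The coefficients of $\Theta_V$ are the exponents in his formula, Proposition \ref{prop:mahler} is a Burnside ring analogue of the integrality of that formula, and the proof of Theorem \ref{thm:periodic} adapts his identification of the logarithmic element. His work takes place at one height at a time. The new ingredients here are the congruences between different heights and the observation that these congruences control all of the homotopy of a retract, whether or not it is periodic.

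\subsection*{Organization} In Section \ref{sec:burnside}, we describe the self-maps of $Q$ in terms of Burnside rings. In Section \ref{sec:degrees}, we construct the degrees, and in Section \ref{sec:congruences}, we find the congruences between them. Section \ref{sec:periodic} identifies the degrees with the action on periodic homotopy. In Section \ref{sec:cok}, which is independent of Section \ref{sec:periodic}, we prove that $\Cok J$ is atomic. Section \ref{sec:examples} contains examples.

\section{Self-maps and Burnside rings}\label{sec:burnside}

In this section we recall how self-maps of $Q$ act on Burnside rings, and we exhibit a dense set of explicit self-maps.

The space $Q$ is the infinite loop space of the $0$-connected cover of $\Sph_{(p)}$. Its homotopy groups are finite $p$-groups, so it has finite type. If $Z$ is a connected CW complex of finite type, then
\[
[Z,Q]=\lim_k\,[Z,\tau_{\leq k}Q]
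\]
is the reduced $\Sph_{(p)}$-cohomology of $Z$ in degree $0$. It is an abelian pro-$p$ group. We write
\[
\cO=[Q,Q]=\lim_k\,[\tau_{\leq k}Q,\tau_{\leq k}Q]
\]
and call its elements operations. Under composition, $\cO$ is a profinite monoid that acts continuously on each set $[Z,Q]$ and fixes $0$. Operations can also be added, and on homotopy groups we have $(f+f')_*=f_*+f'_*$.

For a finite group $G$, let $A(G)$ be the Burnside ring and let $I(G)$ be its augmentation ideal. For $x\in A(G)$ and $H\subseteq G$, we write $|x^H|$ for the virtual number of $H$-fixed points, the mark of $x$ at $H$. An element of $\Z_p\otimes A(G)$ is determined by its marks. For a finite $p$-group $P$, let $\hat I(P)=\Z_p\otimes I(P)$. Let $[N]=\{1,\ldots,N\}$ and let $z_N=[N]-N\in I(\Sigma_N)$.

There is a natural multiplicative map $I(G)\to[BG,Q]$ that carries induction to transfer. We use two theorems about it.
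\begin{enumerate}[(a)]
\item (The Segal conjecture \cite{Carlsson}.) For a finite $p$-group $P$, this map extends to an isomorphism of pro-$p$ groups $\hat I(P)\cong[BP,Q]$.
\item (The Barratt--Priddy--Quillen theorem \cite{BP}.) The classes $z_N$ assemble to a $\Z_{(p)}$-homology equivalence $B\Sigma_\infty\to Q$. Since $\lim^1$ vanishes for towers of profinite groups, $f\mapsto(f(z_N))_N$ is an isomorphism of profinite groups $\cO\cong\lim_N[B\Sigma_N,Q]$.
\end{enumerate}
By (a), an operation induces continuous functions $\hat I(P)\to\hat I(P)$ that commute with restriction along all homomorphisms of $p$-groups.

\begin{lemma}\label{lem:detect}
The image of $I(\Sigma_N)$ is dense in $[B\Sigma_N,Q]$. An operation is determined by its action on the groups $\hat I(P)$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Sigma_N$. Restriction to $P$ followed by transfer is multiplication by $[\Sigma_N/P]$. This class is a unit in the $\Sph_{(p)}$-cohomology of $B\Sigma_N$, because its augmentation is prime to $p$. Hence the restriction $[B\Sigma_N,Q]\to\hat I(P)$ is injective and the transfer is surjective. The first claim follows from the density of $I(P)$ in $\hat I(P)$, and the second follows from (b).
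\end{proof}

\begin{definition}
Let $m\geq1$ and let $Y$ be a finite $\Sigma_m$-set. For a finite $G$-set $Z$, let
\[
\theta_Y(Z)=\Inj([m],Z)\times_{\Sigma_m}Y.
\]
We extend this additively in $Y$ to all $Y\in A(\Sigma_m)$.
\end{definition}

The $G$-set $\theta_Y(Z)$ maps to the set of $m$-element subsets of $Z$, with fiber $Y$. Thus
\begin{equation}\label{eq:marks}
|\theta_Y(Z)^H|=\sum_{Z'}|Y^{H_{Z'}}|,
\end{equation}
where $Z'$ runs over the $H$-stable subsets of $Z$ with $m$ elements and $H_{Z'}\subseteq\Sigma_m$ is the image of $H$ under any identification $Z'\cong[m]$.

\begin{lemma}\label{lem:polynomial}
The construction $\theta_Y$ extends to natural polynomial maps $A(G)\to A(G)$ and $\Z_p\otimes A(G)\to\Z_p\otimes A(G)$. There is a unique operation $\theta_Y\in\cO$ that induces these maps on the groups $\hat I(P)$.
\end{lemma}
\begin{proof}
The right hand side of \eqref{eq:marks} is a polynomial in the multiplicities of the $H$-orbits of $Z$. It follows that the multiplicities of the $G$-orbits of $\theta_Y(Z)$ are rational polynomials in those of $Z$. These polynomials take integer values at tuples of natural numbers, so they are integer combinations of products of binomial coefficients. They therefore define continuous maps on $\Z_p\otimes A(G)$ that preserve $A(G)$. Naturality is a polynomial identity that holds for $G$-sets, so it holds in general. The augmentation of $\theta_Y(x)$ is $\binom{|x|}{m}|Y|$, so augmentation ideals are preserved.

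The elements $\theta_Y(z_N)\in I(\Sigma_N)$ are compatible under restriction and so define an operation. This operation agrees with $\theta_Y$ on all elements of the form $[Z]-|Z|$, since these are pulled back from the $z_N$. Such elements are dense in $\hat I(P)$. Uniqueness is Lemma \ref{lem:detect}.
\end{proof}

\begin{prop}\label{prop:dense}
The subgroup of $\cO$ generated by the operations $\theta_Y$ is dense.
\end{prop}
\begin{proof}
By (b) and Lemma \ref{lem:detect}, it suffices to show that each $Y\in I(\Sigma_N)$ has the form $f(z_N)$ with $f$ in this subgroup. Sorting the $N$-element subsets of the disjoint union of $Z$ with $N$ fixed points by their intersection with $Z$ gives
\[
\theta_Y(x+N)=|Y|+\sum_{i=1}^N\binom Ni\theta_{\res^{\Sigma_N}_{\Sigma_i}Y}(x).
\]
Here $|Y|=0$. Let $f$ be the sum on the right. Then $f(z_N)=\theta_Y([N])=Y$.
\end{proof}

\section{The degrees of an operation}\label{sec:degrees}

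In this section we construct the degrees $d_n(f)$ and show that the functions $g_n$ are close to linear.

We will use the two standard generating functions
\begin{equation}\label{eq:gauss}
\prod_{l=0}^{n-1}(1-p^lz)=\sum_{j\geq0}(-1)^jp^{\binom j2}\gauss nj z^j,
\qquad
\prod_{l=0}^{i}(1-p^lz)^{-1}=\sum_{a\geq0}\gauss{a+i}{i}z^a.
\end{equation}

\begin{definition}
For an elementary abelian $p$-group $V$ of rank $n\geq1$, let
\[
\Theta_V=\sum_{j=0}^n(-1)^jp^{(j-1)(j-2)/2}\sum_{[V:K]=p^j}[V/K]\in A(V).
\]
\end{definition}

This is $p$ times the primitive idempotent of $\Q\otimes A(V)$ associated to $V$ (see \cite{Gluck}). We include a proof of the properties that we need.

\begin{lemma}\label{lem:theta}
The mark of $\Theta_V$ is $p$ at $V$ and $0$ at every proper subgroup. Let $P$ be a nontrivial finite $p$-group and let $\pi\colon P\to V$ be its Frattini quotient. Then the elements of $\hat I(P)$ that restrict to zero on all proper subgroups are exactly the elements $s\,\pi^*\Theta_V$ with $s\in\Z_p$.
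\end{lemma}
\begin{proof}
If $H\subseteq V$ has index $p^c$, then \eqref{eq:gauss} gives
\[
|\Theta_V^H|=p\sum_j(-1)^jp^{\binom j2}\gauss cj=p\prod_{l=0}^{c-1}(1-p^l).
\]
This is $p$ for $c=0$ and $0$ otherwise. No proper subgroup of $P$ surjects onto $V$, so the marks of $\pi^*\Theta_V$ vanish except at $P$. Any other element with this property is a $\Q_p$-multiple of $\pi^*\Theta_V$. The multiple lies in $\Z_p$ because the orbits of length $p$ occur in $\pi^*\Theta_V$ with coefficient $-1$.
\end{proof}

Let $f\in\cO$ and let $V=(\Z/p)^n$. Since $f(0)=0$, the element $f(s\Theta_V)$ restricts to zero on all proper subgroups. By Lemma \ref{lem:theta}, there is a continuous function $g_n=g_n^f\colon\Z_p\to\Z_p$ with $g_n(0)=0$ and
\[
f(s\Theta_V)=g_n(s)\Theta_V.
\]
By Mahler's theorem, it has an expansion
\[
g_n(s)=\sum_{k\geq1}a_k\binom sk,\qquad\text{where}\quad a_k=\sum_{i=0}^k(-1)^{k-i}\binom ki g_n(i).
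\]

\begin{prop}\label{prop:mahler}
The coefficient $a_k$ is divisible by $p^{k-1}$.
\end{prop}
\begin{proof}
Let $\pi_1,\ldots,\pi_k\colon V^k\to V$ be the projections and let
\[
D=\sum_{S\subseteq[k]}(-1)^{k-|S|}f\Big(\sum_{i\in S}\pi_i^*\Theta_V\Big)\in\hat I(V^k).
\]
Let $L\subseteq V^k$ be a subgroup. If $\pi_i(L)\neq V$ for some $i$, then $\pi_i^*\Theta_V$ restricts to zero on $L$. The terms of $D$ then cancel in pairs on $L$, so $|D^L|=0$. If instead every $\pi_i$ maps $L$ isomorphically onto $V$, then every $\pi_i^*\Theta_V$ restricts to $\Theta_L$. In this case $D$ restricts to $a_k\Theta_L$, so $|D^L|=pa_k$.

Choose a subgroup $H\subset V$ of index $p$. Let $L_0\subset V^k$ be the diagonal copy of $H$ and let $W=V^k/L_0$. The orbit-counting formula for the action of $W$ on the $L_0$-fixed points gives
\[
\sum_{w\in W}|D^{\langle L_0,w\rangle}|\equiv0\pmod{|W|}.
\]
This holds for finite $V^k$-sets, and hence for $D$ by linearity. Let $w$ be represented by $(w_1,\ldots,w_k)$. If some $w_i$ lies in $H$, then $\langle L_0,w\rangle$ is a subgroup of the first kind considered above. Otherwise it is of the second kind. The second case occurs for $(p-1)^kp^{(n-1)(k-1)}$ elements of $W$, and $|W|=p^{(n-1)(k-1)+k}$. Therefore $p^k$ divides $pa_k$.
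\end{proof}

It follows that $a_k/k$ lies in $\Z_p$ and tends to zero, uniformly in $f$. For $s\neq0$ we have
\begin{equation}\label{eq:quotient}
\frac{g_n(s)}s=\sum_{k\geq1}\frac{a_k}k\binom{s-1}{k-1},
\end{equation}
and the right hand side is continuous on all of $\Z_p$.

\begin{definition}
The $n$th degree of $f$ is
\[
d_n(f)=g_n'(0)=\sum_{k\geq1}(-1)^{k-1}\frac{a_k}k\in\Z_p.
\]
\end{definition}

\begin{cor}\label{cor:linear}
The function $d_n\colon\cO\to\Z_p$ is continuous and additive, and it satisfies $d_n(\mathrm{id})=1$ and $d_n(f\circ f')=d_n(f)d_n(f')$. If $p$ is odd, or if $p=2$ and $s$ is even, then
\[
g_n(s)\equiv d_n(f)\,s\pmod{ps}.
\]
\end{cor}
\begin{proof}
Each $a_k$ is a continuous additive function of $f$, and the series for $d_n$ converges uniformly. The formula for composites is the chain rule. For the congruence, note that $p$ divides $p^{k-1}/k$ for every $k\geq2$, except when $p=k=2$. Thus \eqref{eq:quotient} is congruent modulo $p$ to $a_1$ when $p$ is odd, and to $a_1+(s-1)a_2/2$ when $p=2$. Under our hypothesis, this is congruent to the value at $s=0$.
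\end{proof}

\section{Congruences between degrees}\label{sec:congruences}

In this section we compute the degrees of the operations $\theta_Y$ and deduce Theorem \ref{thm:intro2}.

For $j\geq0$, define a polynomial $b_j\in\Z_{(p)}[T]$ by
\[
b_j(T)=\prod_{l=0}^{j-1}\frac{pT-p^l}{1-p^{l+1}},
\qquad\text{so that}\qquad
b_j(p^{n-1})=(-1)^jp^{\binom j2}\gauss nj .
\]
With this notation, the virtual number of orbits of length $p^j$ in $\Theta_V$ is $p^{1-j}b_j(p^{n-1})$.

\begin{lemma}\label{lem:identity}
For $0\leq i\leq r$, we have
\[
\sum_{j=0}^rb_j(T)\gauss{r-j}{i}=p^{r-i}\prod_{l=0}^{r-i-1}\frac{T-p^{i+l}}{1-p^{l+1}}.
\]
\end{lemma}
\begin{proof}
It suffices to check this at $T=p^{n-1}$ for all large $n$. Put $k=r-i$. By \eqref{eq:gauss}, the left hand side is the coefficient of $z^k$ in
\[
\prod_{l=0}^{n-1}(1-p^lz)\prod_{l=0}^i(1-p^lz)^{-1}=\prod_{l=0}^{n-i-2}(1-p^l\cdot p^{i+1}z).
\]
By \eqref{eq:gauss} again, this coefficient is $p^{(i+1)k}b_k(p^{n-i-2})$, which is the right hand side.
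\end{proof}

\begin{prop}\label{prop:polynomial}
For each finite $\Sigma_m$-set $Y$, there is a polynomial $h_Y\in\Z_{(p)}[T]$ such that $d_n(\theta_Y)=h_Y(p^{n-1})$ for all $n\geq1$.
\end{prop}
\begin{proof}
Let $p^r$ be the largest power of $p$ dividing $m$. For $j\leq r$, let $U_j\subseteq\Sigma_m$ be an elementary abelian subgroup of rank $j$ that acts freely on $[m]$. It is unique up to conjugacy, and we set $y_j=|Y^{U_j}|$.

Let $V=(\Z/p)^n$ and consider the polynomial function $F(x)=|\theta_Y(x)^V|$ on $\Z_p\otimes A(V)$. We have $pg_n(s)=F(s\Theta_V)$, so $p\,d_n(\theta_Y)$ is the value at $\Theta_V$ of the linear part of $F$. Let $K\subseteq V$ have index $p^j$. If $j>r$, then $F(c[V/K])=0$. If $j\leq r$, then \eqref{eq:marks} gives
\[
F(c[V/K])=\binom{c}{m/p^j}y_j,
\]
in which the coefficient of $c$ is $\epsilon_jp^jy_j/m$, with $\epsilon_j=(-1)^{m/p^j-1}$. Thus $d_n(\theta_Y)=h_Y(p^{n-1})$, where
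\[
h_Y(T)=\frac1m\sum_{j=0}^r\epsilon_jy_jb_j(T).
\]
We must show that this polynomial has coefficients in $\Z_{(p)}$.

Every automorphism of $U_r$ is induced by conjugation in $\Sigma_m$, because a free $U_r$-set is determined by its cardinality. Hence the multiplicity of $U_r/K$ in $Y$ depends only on the index $p^i$ of $K$. Call this multiplicity $c_i$. Taking $U_j$ to be a subgroup of $U_r$, we find that
\[
y_j=\sum_{i=0}^rc_i\,p^i\gauss{r-j}{i}.
\]
Lemma \ref{lem:identity} now shows that $\sum_jy_jb_j(T)$ is divisible by $p^r$ in $\Z_{(p)}[T]$.

If $p$ is odd or $r=0$, then the signs $\epsilon_j$ are all equal and we are done. If $p=2$ and $r\geq1$, then $\epsilon_j=-1$ for $j<r$ and $\epsilon_r=1$, so
\[
m\,h_Y(T)=2y_rb_r(T)-\sum_{j=0}^ry_jb_j(T).
\]
The factors of $b_r$ with $l\geq1$ are divisible by $2$, so $2b_r$ is divisible by $2^r$ as well.
\end{proof}

\begin{example}\label{ex:adams}
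The symmetric power $\beta^m(Z)=Z^m/\Sigma_m$ is the sum of the $\theta_{Y_k}(Z)$ for $1\leq k\leq m$, where $Y_k$ is the set of $k$-tuples of positive integers with sum $m$. So $\beta^m$ is an operation. Equation \eqref{eq:exp}, with $\beta^0=1$, expresses $\psi^m$ as $m\beta^m$ plus an integer combination of products of at least two of $\beta^1,\ldots,\beta^{m-1}$. Using the product in stable cohomotopy, this defines $\psi^m\in\cO$.

Suppose that $x\in A(G)$ has $c_l$ orbits of length $l$ under a subgroup $H$. Then $\sum_m|\beta^m(x)^H|t^m=\prod_l(1-t^l)^{-c_l}$, and taking logarithms gives
\begin{equation}\label{eq:psi}
|\psi^m(x)^H|=\sum_{l\mid m}l\,c_l.
\end{equation}
Let $p^r$ be the largest power of $p$ dividing $m$. Applying \eqref{eq:psi} to $s\Theta_V$, and then using Lemma \ref{lem:identity} with $i=0$, we obtain
\[
d_n(\psi^m)=\sum_{j=0}^rb_j(p^{n-1})=(-1)^rp^{r(r+1)/2}\gauss{n-1}{r}.
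\]
The function $g_n$ of a product of two operations is $p$ times the product of their functions $g_n$, so such a product has degree $0$. Hence $d_n(\beta^m)=d_n(\psi^m)/m$. In particular,
\[
d_n(\beta^p)=\frac{p^{n-1}-1}{1-p},\qquad d_1(\beta^p)=0,\qquad d_2(\beta^p)=-1.
\]
\end{example}

\begin{theorem}\label{thm:degrees}
The image of $(d_n)_{n\geq1}\colon\cO\to\prod_{n\geq1}\Z_p$ is
\[
R=\big\{(a,h(p),h(p^2),\ldots)\ \big|\ a\in\Z_p,\ h\in\Z_p\powser{T}\big\}.
\]
In particular, $d_n(f)\equiv d_2(f)\pmod p$ for every $f\in\cO$ and $n\geq2$.
\end{theorem}
\begin{proof}
Let $\tau=(1,p,p^2,\ldots)$. The set $R$ is a continuous image of the compact space $\Z_p\times\Z_p\powser{T}$, so it is a closed subring. It contains $\Z_{(p)}[\tau]$. Since $\tau^N$ converges to $(1,0,0,\ldots)$, the subring $\Z[\tau]$ is dense in $R$.

By Propositions \ref{prop:dense} and \ref{prop:polynomial} and the continuity of the degrees, the image is contained in $R$. By Corollary \ref{cor:linear} and the compactness of $\cO$, the image is a closed subring. It contains $\tau$, which is the sequence of degrees of $\mathrm{id}+(1-p)\beta^p$. Therefore it is equal to $R$.
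\end{proof}

\section{Degrees and periodic homotopy}\label{sec:periodic}

In this section we show that $d_n(f)$ is the degree of $f$ on $v_n$-periodic homotopy. The argument is a cohomological form of the one used by Rezk \cite{Rezk} to identify the logarithmic element.

Fix $n\geq1$. The Bousfield--Kuhn functor $\Phi_n$ \cite{Bousfield,Kuhn} is a functor of $\infty$-categories from pointed spaces to $T(n)$-local spectra. It commutes with $\Omega$, and there is a natural equivalence $\Phi_n\Omega^\infty\simeq L_{T(n)}$. In particular $\Phi_nQ\simeq L_{T(n)}\Sph$. If $M$ is a $T(n)$-local spectrum, a pointed map $u\colon Q\to\Omega^\infty M$ therefore gives an element $\Phi_n(u)\in\pi_0M$. This construction is additive in $u$ and natural in $M$.

Let $E$ be Morava $E$-theory at height $n$ and let $\iota\in\tilde E^0(Q)$ be the class induced by the unit. We obtain an $E^0$-linear map
\[
\Phi_n\colon\tilde E^0(Q)\to E^0\qquad\text{with}\qquad\Phi_n(\iota)=1.
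\]
It vanishes on products of two reduced classes, because the reduced diagonal $Q\to Q\wedge Q$ becomes null after looping. The element $\Phi_n(\iota f)$ is the image in $E^0$ of $\Phi_n(f)\in\pi_0L_{T(n)}\Sph$.

We will use the character theory of Hopkins, Kuhn, and Ravenel \cite[Theorems C and D]{HKR}. Let $D_1\subset D_2\subset\cdots$ be the Drinfeld rings, which are finite free $E^0$-algebras, and let $C_0=\Q\otimes\bigcup_kD_k$. A homomorphism $\alpha\colon\Z_p^n\to G$ that factors through $(\Z/p^k)^n$ gives an $E^0$-algebra map $\chi_\alpha\colon E^0(BG)\to D_k$, naturally in the finite group $G$. It sends the class of $x\in A(G)$ to $|x^{\im\alpha}|$. Together, the maps $\chi_\alpha$ are injective on $C_0\otimes_{E^0}E^0(BG)$. We also use that $E^0(BG)$ is a finite free $E^0$-module, and that $E^1(BG)=0$, when $G$ is abelian or symmetric \cite{HKR,Strickland}.

\begin{theorem}\label{thm:periodic}
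For every $f\in\cO$, we have $\Phi_n(\iota f)=d_n(f)$ in $E^0$.
\end{theorem}
\begin{proof}
Let $V=(\Z/p)^n$ and let $\alpha\colon\Z_p^n\to V$ be the quotient map. Multiplication by $p\Theta_V$ defines a map $\mu\colon BV_+\wedge Q\to Q$. Let
\[
u=\iota f\mu\in\tilde E^0(BV_+\wedge Q)=E^0(BV)\otimes_{E^0}\tilde E^0(Q).
\]
We compute $(\chi_\alpha\otimes\Phi_n)(u)\in D_1$ in two ways.

First, view $u$ as a map $Q\to\Omega^\infty E^{BV_+}$. It is the composite
\[
Q\longrightarrow\Map(BV,Q)\xrightarrow{\ (\iota f)_*\ }\Map(BV,\Omega^\infty E),
\]
where the first map is adjoint to $\mu$. There is a comparison map $\Phi_n\Map(BV,Z)\to(\Phi_nZ)^{BV_+}$ that is natural in the pointed space $Z$. The adjoint of $\mu$ is an infinite loop map, so the composite $\Phi_nQ\to\Phi_n\Map(BV,Q)\to(\Phi_nQ)^{BV_+}$ is multiplication by $p\Theta_V$. Naturality gives $(1\otimes\Phi_n)(u)=\Phi_n(\iota f)\cdot p\Theta_V$. Hence
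\[
(\chi_\alpha\otimes\Phi_n)(u)=p^2\,\Phi_n(\iota f).
\]

For the second computation, consider
\[
G(w)=g_n(pw)=\sum_{k\geq1}\frac{a_k}{k!}\,pw(pw-1)\cdots(pw-k+1).
\]
By Proposition \ref{prop:mahler}, $a_k/k!\in\Z_p$. At least $k/p$ of the linear factors in the $k$th term are divisible by $p$. Thus $G$ lies in the $p$-adic completion of $\Z_p[w]$, and
\[
G(w)=p\,d_n(f)\,w+w^2G_2(w)
\]
for some $G_2$ in the same ring. We claim that
\begin{equation}\label{eq:claim}
(\chi_\alpha\otimes1)(u)=p\,G(\iota)
\end{equation}
in the $p$-complete ring $D_1\otimes_{E^0}E^0(Q)=\lim_ND_1\otimes_{E^0}E^0(B\Sigma_N)$.

It suffices to check this after applying $\chi_\gamma$ for each $\gamma\colon\Z_p^n\to\Sigma_N$. Let $P$ be the image of $(\alpha,\gamma)\colon\Z_p^n\to V\times\Sigma_N$. Since $P$ is generated by $n$ elements, the projection $\pi\colon P\to V$ is its Frattini quotient. Let $z\in I(P)$ be the restriction of $z_N$ and let $w=|z^P|=\chi_\gamma(\iota)$. The marks of $\pi^*\Theta_V$ vanish except at $P$, so $z\cdot\pi^*\Theta_V=w\,\pi^*\Theta_V$. The restriction of $u$ to $BP$ is therefore the class of
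\[
f(pw\,\pi^*\Theta_V)=G(w)\,\pi^*\Theta_V.
\]
The mark of this element at $P$ is $pG(w)$, which proves \eqref{eq:claim}.

Since $\Phi_n$ vanishes on products of reduced classes, \eqref{eq:claim} gives $(\chi_\alpha\otimes\Phi_n)(u)=p^2d_n(f)$. The theorem follows because $D_1$ is free over $E^0$.
\end{proof}

\section{The cokernel of $J$}\label{sec:cok}

In this section we prove Theorem \ref{thm:intro1}. Write $C$ for the $p$-local space $\Cok J$. We need only the following classical facts about it.
\begin{enumerate}[(J1)]
\item There is an equivalence $Q\simeq J\times C$ \cite[Chapter V]{May}, and neither factor is contractible. The inclusion $i\colon C\to Q$ identifies $\pi_kC$ with the kernel of $\pi_k\Sph_{(p)}\to\pi_kL_{K(1)}\Sph$ for $k\geq1$.
\item The space $C$ is $K(1)$-acyclic \cite{HS}.
\end{enumerate}
Thus at $p=2$ we follow the usual convention that the classes detected by real $K$-theory belong to $J$. Let $\rho\colon Q\to C$ be the projection and let $e_C=i\rho\in\cO$.

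We say that a map $Z\to Q$ is $K(1)$-trivial if its composite with $Q\to\Omega^\infty L_{K(1)}\Sph$ is null. The $K(1)$-trivial maps form a subgroup of $[Z,Q]$ and are closed under precomposition. By (J2), every map that factors through the space $C$ is $K(1)$-trivial.

\begin{lemma}\label{lem:K1}
Let $V=(\Z/p)^n$ and let $s\in\Z_p$ be nonzero. If $s\Theta_V\colon BV\to Q$ is $K(1)$-trivial, then $n\geq2$. If moreover $p=2$, then $s$ is even.
\end{lemma}
\begin{proof}
If $n=1$, then $\Theta_V=p-[V]$. Its image in the $p$-adic $K$-theory $\Z_p\otimes RU(V)$ of $BV$ is nonzero, and this module is torsion-free. So $s\Theta_V$ is not $K(1)$-trivial.

Now let $p=2$ and $n\geq2$. Ambidexterity \cite{CSY} provides an additive integration map
\[
\int_{BV}\colon(L_{K(1)}\Sph)^0(BV)\to\pi_0L_{K(1)}\Sph=\Z_2[\varepsilon]/(2\varepsilon,\varepsilon^2).
\]
It sends $[V/K]$ to the cardinality $|BK|$, and cardinalities are multiplicative for products of groups. Carmeli and Yuan \cite{CY} proved that $|B\Z/2|=1+\varepsilon$. Hence
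\[
\int_{BV}\Theta_V=\sum_{j=0}^n(-1)^j2^{(j-1)(j-2)/2}\binom nj_{\!2}(1+\varepsilon)^{n-j}.
\]
The Gaussian binomial coefficients in this sum are odd, and the power of $2$ is odd only for $j=1$ and $j=2$. The coefficient of $\varepsilon$ is therefore $(n-1)+(n-2)\equiv1\pmod 2$. Taking this coefficient defines a homomorphism $\hat I(V)\to\Z/2$ that vanishes on $K(1)$-trivial classes and sends $s\Theta_V$ to $s$ modulo $2$.
\end{proof}

The next proposition is the point at which the degrees gain control over all of the homotopy groups.

\begin{prop}\label{prop:nilpotent}
Let $f\in\cO$ satisfy $d_2(f)\equiv0\pmod p$. Assume that either
\begin{enumerate}[(a)]
\item $f$ is $K(1)$-trivial, or
\item $p$ is odd and $d_1(f)\equiv0\pmod p$.
\end{enumerate}
Then $f_*$ is nilpotent on $\pi_kQ$ for every $k$.
\end{prop}
\begin{proof}
Since $\cO$ is a profinite monoid, the iterates $f^{N!}$ converge to an idempotent $e$. The action of $\cO$ on $\pi_kQ$ factors through a finite quotient, so it suffices to show that $e=0$. By Theorem \ref{thm:degrees} and Corollary \ref{cor:linear}, we have
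\[
d_n(e)=\lim_Nd_n(f)^{N!}=0\qquad\text{for all }n\geq2.
\]
In case (b) we also have $d_1(e)=0$. In case (a), $e$ is $K(1)$-trivial, because $e=f\circ f'$ for any limit point $f'$ of the sequence $f^{N!-1}$.

Suppose that $e\neq0$. By Lemma \ref{lem:detect}, $e$ takes a nonzero value on some $\hat I(P)$. Since $e$ is idempotent, this value is a fixed point of $e$. Choose a $p$-group $P$ of least order such that $e$ has a nonzero fixed point $x\in\hat I(P)$. Then $P$ is nontrivial. The restrictions of $x$ to proper subgroups are also fixed by $e$, so they vanish. By Lemma \ref{lem:theta},
\[
x=s\,\pi^*\Theta_V
\]
for some $s\neq0$, where $\pi\colon P\to V\cong(\Z/p)^n$ is the Frattini quotient. Since $e$ commutes with $\pi^*$, the equation $e(x)=x$ says that $g_n^e(s)=s$.

In case (a), the class $s\Theta_V=e(s\Theta_V)$ is $K(1)$-trivial. By Lemma \ref{lem:K1}, $n\geq2$, and $s$ is even if $p=2$. Thus in both cases $d_n(e)=0$ and the congruence of Corollary \ref{cor:linear} applies. It gives $s=g_n^e(s)\equiv0\pmod{ps}$, which is impossible for $s\neq0$.
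\end{proof}

\begin{theorem}\label{thm:eigenvalue}
For every $f\in\cO$ and $k\geq1$, the map $f_*$ preserves the subgroup $\pi_kC\subseteq\pi_kQ$, and $f_*-d_2(f)$ is nilpotent on $\pi_kC$.
\end{theorem}
\begin{proof}
The map $fi$ is $K(1)$-trivial, so the first claim follows from (J1).

The operation $e_C$ is idempotent, so $d_2(e_C)$ is $0$ or $1$. It is $K(1)$-trivial and it is the identity on $\pi_*C\neq0$. Proposition \ref{prop:nilpotent} therefore shows that $d_2(e_C)=1$.

Choose an integer $d$ congruent to $d_2(f)$ modulo $p$ and let
\[
f'=f\circ e_C-d\cdot e_C.
\]
Both $f\circ e_C$ and $e_C$ factor through $C$, so $f'$ is $K(1)$-trivial. We also have $d_2(f')=d_2(f)-d\equiv0\pmod p$. By Proposition \ref{prop:nilpotent}, $f'_*$ is nilpotent. Its restriction to $\pi_kC$ is $f_*-d$. This differs from $f_*-d_2(f)$ by a scalar divisible by $p$, and $\pi_kC$ is a finite $p$-group. Hence $f_*-d_2(f)$ is nilpotent as well.
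\end{proof}

\begin{cor}\label{cor:atomic}
The space $C$ is atomic: a self-map of $C$ is either an equivalence or nilpotent on every homotopy group. A retract of $C$ is either contractible or equivalent to $C$. If $C\simeq Y\times Y'$, then $Y$ or $Y'$ is contractible.
\end{cor}
\begin{proof}
Let $\phi$ be a self-map of $C$ and let $d=d_2(i\phi\rho)$. By Theorem \ref{thm:eigenvalue}, $\phi_*-d$ is nilpotent on each homotopy group. If $p$ divides $d$, then $\phi_*$ is nilpotent. Otherwise $\phi_*$ is invertible and $\phi$ is an equivalence. In particular, an idempotent self-map of $C$ induces either zero on all homotopy groups or the identity on all homotopy groups. This gives the remaining claims.
\end{proof}

\begin{cor}\label{cor:odd}
Let $p$ be odd.
\begin{enumerate}[(a)]
\item For every $f\in\cO$ and $k\geq1$, the map $f_*-d_1(f)$ is nilpotent on $\pi_kQ/\pi_kC$.
\item An operation $f$ is an equivalence if and only if $d_1(f)$ and $d_2(f)$ are units.
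\item Every retract of $Q$ is equivalent to a point, $J$, $C$, or $Q$.
\end{enumerate}
\end{cor}
\begin{proof}
For a retract $Y$ of $Q$, let $e_Y\in\cO$ be the associated idempotent. We call the pair $(d_1(e_Y),d_2(e_Y))\in\{0,1\}^2$ the type of $Y$. We have $e_Je_C=0$ and $d_2(e_C)=1$, so $d_2(e_J)=0$. Since $J$ is not contractible, Proposition \ref{prop:nilpotent}(b) gives $d_1(e_J)=1$, and hence $d_1(e_C)=0$. Thus the four spaces in (c) realize the four possible types.

For (a), choose an integer $d\equiv d_1(f)\pmod p$ and apply Proposition \ref{prop:nilpotent}(b) to $e_Jfe_J-d\cdot e_J$. Part (b) follows from (a) and Theorem \ref{thm:eigenvalue}.

For (c), let $Y$ and $Y'$ be retracts of the same type. The first two degrees of $e_Ye_{Y'}e_Y-e_Y$ vanish. By Proposition \ref{prop:nilpotent}(b), the composite $Y\to Y'\to Y$ is unipotent on homotopy groups, so it is an equivalence. The same holds with $Y$ and $Y'$ interchanged. Therefore $Y\simeq Y'$.
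\end{proof}

\begin{remark}
Corollary \ref{cor:atomic} implies that every connected delooping of $\Cok J$ is indecomposable, as is every connective spectrum with underlying space $\Cok J$. Our argument does not apply to the iterated loop spaces $\Omega^k\Cok J$, whose self-maps are not described by Burnside rings. It also does not compute the nilpotent endomorphisms in Theorem \ref{thm:eigenvalue}.
\end{remark}

\section{Examples}\label{sec:examples}

In this section we apply the preceding results to the operations in \eqref{eq:exp}, and we show that the extra care at the prime $2$ was necessary.

\subsection{Adams operations}

Orbits of a $p$-group have $p$-power length. By \eqref{eq:psi} and Lemma \ref{lem:detect}, the operation $\psi^m$ on $Q$ therefore depends only on the largest power of $p$ dividing $m$. In particular, it is the identity when $m$ is prime to $p$.

\begin{cor}\label{cor:adams}
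On each group $\pi_kC$, the operation $\beta^p$ is an automorphism and
\[
\psi^p_*=-p(1+N_1),\qquad\psi^{p^r}_*=p^rN_r\quad\text{for }r\geq2,
\]
where the $N_r$ are nilpotent endomorphisms. If $p$ is odd, then $C$ is equivalent to the mapping telescope of $\beta^p\colon Q\to Q$.
\end{cor}
\begin{proof}
Products of reduced classes vanish on spheres, so $\psi^m_*=m\beta^m_*$ on homotopy groups. By Example \ref{ex:adams}, $d_2(\beta^p)=-1$ and $d_2(\beta^{p^r})=0$ for $r\geq2$. The formulas now follow from Theorem \ref{thm:eigenvalue}.

If $p$ is odd, then $d_1(\beta^p)=0$ and Corollary \ref{cor:odd}(a) show that $\beta^p_*$ is nilpotent on $\pi_kQ/\pi_kC$. The map from $C$ to the telescope is thus an isomorphism on homotopy groups.
\end{proof}

For instance, when $p=2$ the class $\bar\kappa\in\pi_{20}C$ has order $8$, and so $\psi^2(\bar\kappa)$ has order $4$. For odd $p$, the corollary gives a construction of $\Cok J$ from finite sets alone, with no reference to $K$-theory.

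\subsection{The symmetric square at the prime $2$}

Let $p=2$ and $V=(\Z/2)^n$. The element $s\Theta_V$ has $2s$ fixed points and $-(2^n-1)s$ orbits of length $2$. The mark of $\beta^2(s\Theta_V)$ at $V$ is therefore $\binom{2s+1}2-(2^n-1)s$, which gives
\[
g_n(s)=s^2-(2^{n-1}-1)s.
\]
For $n\geq2$, the degree $g_n'(0)$ is odd while $g_n(1)$ is even. So the congruence in Corollary \ref{cor:linear} can fail for odd $s$. Lemma \ref{lem:K1} shows that the odd multiples of $\Theta_V$ are already detected by the $K(1)$-local sphere, which is why this failure does not produce a splitting of $\Cok J$.

\end{document}
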